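# Rigidity of infinite disk patterns with arbitrary angles

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ be a convex disk pattern on the Riemann sphere with the combinatorics of a triangulation and with dihedral angles in $[0,\pi)$. We show that if the disks accumulate at only countably many points, then the combinatorics and the angles determine $P$ up to Möbius transformations and reflection. Nothing further is assumed about the angles or the valences. Convexity cannot be omitted.

The case of one accumulation point extends the rigidity theorem of Z.-X. He from $[0,\pi/2]$ to the whole range of angles. The case of tangent disks is a theorem of O. Schramm. We obtain the corresponding rigidity of infinite convex polyhedra in hyperbolic 3-space, and a similar statement for patterns in the hyperbolic plane.

## 1. Introduction

A *disk pattern* will mean an infinite family $P=\{D_v\}_{v\in V}$ of closed round disks in $\hat{\mathbb C}$ whose spherical diameters tend to zero. Its *limit set* $\Lambda(P)$ consists of the points at which the disks accumulate. Thus a pattern which is locally finite in $\mathbb C$ has limit set $\{\infty\}$. The *dihedral angle* $\Theta\in[0,\pi)$ of two intersecting disks, with centers $c,c'$ and radii $r,r'$, is given by $|c-c'|^2=r^2+r'^2+2rr'\cos\Theta$. Two patterns are *congruent* if a Möbius or anti-Möbius transformation carries each disk of the first to the corresponding disk of the second.

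Each disk bounds an open half-space of $\mathbb H^3$, and removing these half-spaces leaves a convex set $Q=Q(P)$. We call $P$ *polyhedral* if:

- $Q$ has interior points and connected boundary;
- each disk contributes its own face $F_v$, a finite-sided polygon of finite area;
- each ideal vertex lies on finitely many faces.

Let $\mathcal T$ be an infinite triangulation of a domain in the sphere, and let $\Theta:E\to[0,\pi)$ label its edges. In every triangle whose labels sum to less than $\pi$, insert a vertex and join it to the corners by edges labelled $\pi/2$. Then erase the edges labelled $0$, and call the result $\hat{\mathcal T}$. A pattern $P$ indexed by the vertices of $\mathcal T$ is a *convex realization* of $(\mathcal T,\Theta)$ if the disks at the ends of each edge $e$ meet at the angle $\Theta(e)$, and if $P$ extends to a polyhedral pattern $\hat P$ whose polyhedron is dual to $\hat{\mathcal T}$, with the labels as dihedral angles. The added disks cover the interstices of $P$; in $\mathbb H^3$ they truncate the hyperideal vertices. Nonadjacent disks are allowed to overlap.

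**Rigidity Theorem 1.1.** *Let $\Theta:E\to[0,\pi)$ be arbitrary, and let $P$ and $P^*$ be convex realizations of $(\mathcal T,\Theta)$. If $\Lambda(P)$ is countable, and in particular if $P$ is locally finite in $\mathbb C$, then $P^*$ is congruent to $P$.*

No assumption is made on $\Lambda(P^*)$. If $P$ is locally finite in $\mathbb C$ and $\infty$ lies in no disk or interstice of $P^*$, the congruence is a euclidean similarity.

For $\Theta=0$, the theorem is due to B. Rodin and D. Sullivan [14] for plane packings of bounded valence, and to O. Schramm [16] in general. Z.-X. He [6] proved it for $\Theta\le\pi/2$ and one limit point, and announced an extension to obtuse angles. In his range convexity is automatic, by the correspondence with acute-angled polyhedra [17]. A. Mishchenko [13] treated plane patterns in which no two disks meet inside a third. The closest result is that of H. Ge, L. Jia, H. Yu and P. Zhou [4]. They allow one limit point, and they require $\sup\Theta<\pi$ as well as
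$$\cos\Theta(e_i)+\cos\Theta(e_j)\cos\Theta(e_k)\ge0$$
for every ordering of the sides of every triangle. For several limit points, Theorem 1.1 appears to be new even when $\Theta\le\pi/2$.

With obtuse angles some hypothesis such as convexity is needed. Place disks of radius $3/5$ at the points of the unit triangular lattice, and add a disk of radius $\rho$ at the center of one triangle. For both $\rho=1/5$ and $\rho=2/15$, the new disk meets exactly three others, with $\cos\Theta=-5/18$. These are disk patterns in the sense of [6] with the same contact graph and angles, and they are not congruent. In the second, the new disk contributes no face.

Call two polyhedral patterns *equiangular* if their polyhedra are combinatorially isomorphic, with equal dihedral angles and equal face angles. The condition on face angles is automatic when all finite vertices are trivalent. Indeed, a vertex is ideal exactly when its exterior dihedral angles sum to $2\pi$, and a spherical triangle is determined by its angles. In Theorem 1.1, every nontrivalent vertex lies on two tangent planes and so is ideal. Since $\Lambda(\hat P)=\Lambda(P)$, that theorem is a special case of the following one.

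**Rigidity Theorem 1.2.** *Let $P$ and $P^*$ be equiangular polyhedral patterns. If $\Lambda(P)$ is countable, then $P^*$ is congruent to $P$.*

This includes infinite ideal polyhedra. For these, rigidity with one limit point was known when the dihedral angles stay away from $\pi$; see [2], [3], [5]. We also have the following extension of [6, Theorem 1.2]. Here $\mathbb D$ is the open unit disk.

**Rigidity Theorem 1.3.** *Let $P$ and $P^*$ be equiangular polyhedral patterns whose disks lie in $\mathbb D$ and whose limit sets lie in $\partial\mathbb D$. Then they differ by a hyperbolic isometry of $\mathbb D$.*

The method of [6] deforms one pattern into the other and uses uniform bounds on conductances, which are not available here. We show instead, by the Brunn–Minkowski inequality, that the ratio of the radii is subharmonic in the fixed network of one pattern. We then study the isometries $g_\tau$ which match three disks of $P$ with their counterparts. If such an isometry does not match all disks, the ratio has a saddle, and planarity forbids this. That settles the case of one limit point. A local version of the argument bounds the $g_\tau$ near an isolated limit point, and this allows us to remove the limit points.

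The conductances and the scaling argument for Theorem 1.3 come from [6]. Maximum principles under a Delaunay condition appear in [12], and Liouville theorems for networks of this kind in [10]. Normalizing three disks and then perturbing is an idea of [16]. The use of the graph $K_{3,3}$ follows Tutte [18] and van der Holst [8].

Some questions are left open. We do not remove the condition on face angles at finite vertices of valence greater than three; for compact polyhedra this is Stoker's problem, see [9]. We do not treat limit sets with several round components, as [7] does for packings, or uncountable limit sets of zero length, as [11] does for the intrinsic metric of $\partial Q$.

Section 2 contains the maximum principle and the proof of Theorem 1.3. Section 3 gives two ways of passing the limit set. Section 4 proves Theorem 1.2 for one limit point, and Section 5 proves it in general.

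*Notational conventions.* From now on $P$ and $P^*$ are equiangular polyhedral patterns, and a star marks objects belonging to $P^*$. We write $\Lambda=\Lambda(P)$, and $v\to q$ when $D_v$ shrinks to $q$. The graph $G$ on $V$ joins faces that share an edge. For $U\subset V$, $\partial U$ is the set of neighbors of $U$ outside $U$, and the *limit points of $U$* are those of its disks.

We give $\mathbb R^{3,1}=\mathbb C\times\mathbb R^2$ the quadratic form $|z|^2-kk'$. A disk with center $c_v$ and radius $r_v$ corresponds to the unit vector
$$X_v=(c_v,1,\omega_v)/r_v,\qquad \omega_v=|c_v|^2-r_v^2.$$
This extends equivariantly to all disks, and $\langle X_v,X_w\rangle=-\cos\Theta_{vw}$ for neighbors. A *null vector pointing to $a$* is a positive multiple of $\xi_a=2(a,1,|a|^2)$, or of $\xi_\infty=(0,0,2)$ if $a=\infty$. These vectors bound the future cone. Put $h_v(\xi)=-\langle X_v,\xi\rangle$, so that
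$$h_v(\xi_\infty)=1/r_v,\qquad h_v(\xi_a)=(|a-c_v|^2-r_v^2)/r_v.$$

A *chart of* a null vector $\xi$ is an upper half-space model in which $\xi=\xi_\infty$. There a face with $h_v(\xi)>0$ projects vertically onto a convex polygon $C_v\subset D_v$, of area $A_v$. Up to the factor $r_v$, this is the Klein model of $F_v$ centered at the top of the hemisphere. For $z\in C_v$ and any bounded $D_w$,
$$2z\cdot c_v-\omega_v\ \ge\ 2z\cdot c_w-\omega_w. \tag{1.1}$$

## 2. The maximum principle

Let $F$ be a convex hyperbolic polygon of finite area, with outward unit normals $n_j$ and with angle $\theta_j\in[0,\pi)$ between sides $j$ and $j+1$. Let $o$ be any point of its plane, and put $H_j=-\langle n_j,o\rangle$. In the Klein model centered at $o$, $F$ is a euclidean convex polygon with support numbers $d_j=H_j/\sqrt{1+H_j^2}$. Since $\langle n_j,n_{j+1}\rangle=-\cos\theta_j$, its exterior angles $\alpha_j$ satisfy
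$$(\cos\alpha_j,\ \sin\alpha_j)=\frac{(H_jH_{j+1}-\cos\theta_j,\ \sqrt{m_j})}{\sqrt{(1+H_j^2)(1+H_{j+1}^2)}}, \tag{2.1}$$
where $m_j=\sin^2\theta_j+H_j^2+H_{j+1}^2+2H_jH_{j+1}\cos\theta_j$. Put
$$\kappa_j^+=\frac{H_{j+1}+H_j\cos\theta_j}{\sqrt{m_j}},\qquad \kappa_j^-=\frac{H_{j-1}+H_j\cos\theta_{j-1}}{\sqrt{m_{j-1}}}.$$

Side $j$ lies on a chord of half-length $(1+H_j^2)^{-1/2}$. The signed distance from the midpoint of the chord to the forward end $z_j$ of the side is $(d_{j+1}-d_j\cos\alpha_j)/\sin\alpha_j$, which is $\kappa_j^+$ times the half-length. The number $\kappa_j^-$ has the same meaning at the other end. Hence the length $\ell_j$ of the side and the vertex $z_j$ satisfy
$$\ell_j=\frac{\kappa_j^++\kappa_j^-}{\sqrt{1+H_j^2}},\qquad 1-|z_j|^2=\frac{\sin^2\theta_j}{m_j}. \tag{2.2}$$

Keep the $\theta_j$ fixed. Call a vector $H$ *admissible* if $H_j+H_{j+1}>0$ whenever $\theta_j=0$, and
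$$\frac{H_{j+1}+H_j\cos\theta_j}{\sin\theta_j}+\frac{H_{j-1}+H_j\cos\theta_{j-1}}{\sin\theta_{j-1}}>0$$
whenever $\theta_{j-1},\theta_j>0$. If $x^\pm$ are these two fractions, then $\kappa_j^\pm=x^\pm/\sqrt{(x^\pm)^2+1+H_j^2}$; at an ideal vertex the corresponding $\kappa$ equals $1$. So the vector of an actual polygon is admissible. For every admissible vector, the formulas above define $\alpha_j\in(0,\pi)$ and $\ell_j>0$. The admissible vectors form an open convex cone containing $\mathbf 1=(1,\dots,1)$. On this cone, differentiation of (2.1) gives
$$d\alpha_j=-\kappa_j^+\,d(\arctan H_j)-\kappa_{j+1}^-\,d(\arctan H_{j+1}). \tag{2.3}$$

The next lemma is a hyperbolic analog of Minkowski's inequality for mixed areas.

**Lemma 2.1.** *If $(F,o)$ and $(F^*,o^*)$ have the same angles $\theta_j$, then*
$$\sum_j\frac{\ell_j}{\sqrt{1+H_j^2}}\,(H_j^*-H_j)\ge0.$$

*Proof.* Let $\Phi=\sum\alpha_j$. We differentiate $\Phi$ along a line with direction $\big(y_j\sqrt{1+H_j^2}\big)_j$. By (2.3), $\Phi'=-\sum\ell_jy_j$. Using
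$$\frac{\partial\kappa_j^+}{\partial H_{j+1}}=\frac{(1+H_j^2)\sin^2\theta_j}{m_j^{3/2}},\qquad \frac{\partial\kappa_j^+}{\partial H_j}=\frac{(\cos\theta_j-H_jH_{j+1})\sin^2\theta_j}{m_j^{3/2}}$$
and the symmetric formulas for $\kappa^-$, we find
$$\Phi''=2\sum_jd_j\ell_jy_j^2+\sum_j\frac{\sin^2\theta_j}{m_j}\cdot\frac{(y_j^2+y_{j+1}^2)\cos\alpha_j-2y_jy_{j+1}}{\sin\alpha_j}.$$

We claim that $\Phi''\ge0$ whenever $\Phi=2\pi$ and $\Phi'=0$. In that case the $d_j$ and $\alpha_j$ define a convex polygon with sides $\ell_j$, which lies in the closed unit disk by (2.2). Let $\Pi_s$ have the same normals and support numbers $d_j+sy_j$, and put
$$I(s,\beta)=\int_{\Pi_s}(\beta-|z|^2)\,dA.$$
Then $I_s=\sum y_j\int_{\text{side }j}(\beta-|z|^2)$. Differentiating once more and using (2.2) gives $I_{ss}(0,1)=-\Phi''$. At $s=0$ we also have $I_{s\beta}=-\Phi'=0$, $I_{\beta\beta}=0$ and $I_\beta>0$.

For $\beta>1$ and small $s$, $I$ is the volume of $\{(z,x):z\in\Pi_s,\ 0\le x\le\beta-|z|^2\}$. These bodies are parallel sections of one convex set in the variables $(s,\beta,z,x)$. By the Brunn–Minkowski inequality [15], the cube root of the volume of such sections is concave. Choose a direction $(1,\gamma)$ at $(0,\beta)$ in which the first derivative of $I$ vanishes. The second derivative in that direction is then nonpositive, and it equals $I_{ss}(0,\beta)$. Letting $\beta\downarrow1$ proves the claim.

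Now let $H(s)=(1-s)H+sH^*$. Suppose that $\Phi(H(s))>2\pi$ on some maximal open subinterval of $(0,1)$. The function $\Phi(H(s)+x\mathbf 1)$ has negative derivative in $x\ge0$ and tends to $0$. So it equals $2\pi$ at a unique $x=x(s)$. This function is smooth, positive on the interval, and zero at its ends. Differentiating its defining equation twice and using the claim gives $x''\ge0$, which is impossible. Hence $\Phi(H(s))\le2\pi=\Phi(H(0))$, and the derivative at $s=0$ is nonpositive. This is the assertion. ∎

Let $\xi$ be a vector with $\langle\xi,\xi\rangle=\sigma^2$, $\sigma\ge0$. We say that $\xi$ is *adapted* to $v$ if $h_v=h_v(\xi)>\sigma$ and
$$\xi=-h_vX_v+\sqrt{h_v^2-\sigma^2}\;o$$
for a point $o\in\mathbb H^3$ in the plane of $F_v$. A null vector is adapted whenever $h_v>0$. We will also use
$$\xi^\varepsilon=\xi_\infty-\varepsilon^2\xi_0,\qquad \sigma=2\varepsilon,\qquad h_v(\xi^\varepsilon)=(1-\varepsilon^2\omega_v)/r_v.$$
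This vector is adapted to $v$ if $D_v\subset B=\{|z|<1/\varepsilon\}$. If a bounded disk $D_v$ neither lies in $B$ nor contains $B$, then $h_v(\xi^\varepsilon)\le2\varepsilon$.

Let $w$ be the neighbor of $v$ across side $j$. Then $X_w=-X_v\cos\Theta_{vw}+n_j\sin\Theta_{vw}$, so for adapted $\xi$,
$$h_w=-h_v\cos\Theta_{vw}+\sqrt{h_v^2-\sigma^2}\,H_j\sin\Theta_{vw}. \tag{2.4}$$

**Lemma 2.2 (maximum principle).** *Let $\xi$ and $\xi^*$ have the same norm, and put $h=h(\xi)$, $h^*=h^*(\xi^*)$.*

(a) *Suppose that they are adapted to $v$, in $P$ and $P^*$ respectively, and that $h_v=h_v^*$. Then on the neighbors of $v$, the difference $h^*-h$ either vanishes identically or takes both signs.*

(b) *If the hypothesis of* (a) *holds for every $v$, then an isometry carries $P$ to $P^*$ and $\xi$ to $\xi^*$.*

*Proof.* By (2.4), $h_w^*-h_w$ has the sign of $H_j^*-H_j$. So (a) follows from Lemma 2.1, applied in both directions.

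In (b) we have $H=H^*$ at each face. By (2.1), some isometry $f_v$ carries $F_v,o,X_v$ to $F_v^*,o^*,X_v^*$. It also carries $\xi$ and the neighboring $X_w$ to their counterparts. For neighbors $v,w$, the isometry $f_v^{-1}f_w$ fixes $X_v,X_w,\xi$ and preserves the direction of the common edge, so it is the identity. Since $G$ is connected, all the $f_v$ coincide. ∎

Fix a chart for $P$. If $D_v$ and its neighbors are bounded, let $\ell_{vw}$ be the length of $C_v\cap C_w$, and put
$$\mu_{vw}=\frac{\ell_{vw}}{|c_v-c_w|},\qquad \Delta u(v)=\sum_w\mu_{vw}(u_w-u_v).$$
The vector $c_w-c_v$ is an outward normal of that side of $C_v$, and $\omega_w-\omega_v=2z\cdot(c_w-c_v)$ along it. The divergence theorem therefore gives
$$\Delta c=0,\qquad \Delta\omega(v)=4A_v. \tag{2.5}$$

**Lemma 2.3.** *Let $\xi^*$, of norm $\sigma$, be adapted to $v$ in $P^*$, and let $u_w=r_wh_w^*(\xi^*)$. Then*
$$\Delta u(v)\ge-2\sigma^2A_v/u_v.$$
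*In particular, if $\xi^*$ is null, then $u$ is subharmonic wherever it is positive.*

*Proof.* First let $\xi^*$ be null. Applying (2.4) to $\xi_\infty$ and $\xi^*$ gives
$$\sqrt{1+H_j^2}=\frac{|c_v-c_w|}{r_w\sin\Theta_{vw}},\qquad H_j^*-H_j=\frac{r_v}{r_w\sin\Theta_{vw}}\cdot\frac{u_w-u_v}{u_v}.$$
As $\ell_j=\ell_{vw}/r_v$, the sum in Lemma 2.1 equals $\Delta u(v)/u_v$.

In general, $\xi^*=\eta-\nu X_v^*$, where $\eta$ is null and adapted to $v$, and
$$0\le\nu=h_v^*-\sqrt{h_v^{*2}-\sigma^2}\le\sigma^2/h_v^*.$$
Thus $\Delta u(v)\ge\nu\langle\Delta(rX^*)(v),X_v^*\rangle$. Since the dihedral angles agree, the last product equals $\langle\Delta(rX)(v),X_v\rangle$, which is $-2A_v/r_v$ by (2.5). ∎

*Proof of Theorem 1.3.* We use $\xi^1$ for both patterns, and write $h^s$ for $h(\xi^1)$ computed in the dilated pattern $sP$. Note that $h^*>2$. Suppose that $h^1>h^*$ at some face.

Let $s$ be the largest number for which some $v$ satisfies $sD_v\subset\mathbb D$ and $h_v^s\ge h_v^*$. It exists and exceeds $1$, because only finitely many disks stay in $\mathbb D$ after any dilation, and $h_v^s=2$ when $sD_v$ reaches $\partial\mathbb D$. No disk of $sP$ contains $\mathbb D$, since no disk contains another. Hence $h^s\le h^*$ everywhere, with equality at $v$.

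By Lemma 2.2(a), equality spreads to the neighbors of $v$, and then to all of $V$. So every disk of $sP$ lies in $\mathbb D$, which is absurd. Thus $h^1\le h^*$. By symmetry $h^1=h^*$, and Lemma 2.2(b) applies. ∎

## 3. The limit set

Let $\bar Q$ be the closure of $Q$ in the Klein model. Its boundary $\Sigma$ is a topological sphere. Call a null vector $\xi$ *generic* if its point lies neither in $\Lambda$ nor on any circle $\partial D_v$. Its *shadow* is the set $\{v:h_v(\xi)<0\}$. The lemmas of this section hold for either pattern.

**Lemma 3.1.**

(a) *No disk meets $\Lambda$.*

(b) *If a domain $N$ meets some disk and $N\cap\Lambda$ is countable, then the disks cover $N\setminus\Lambda$.*

(c) *Generic vectors are dense among null vectors. The shadow of a generic vector is finite and connected, possibly empty. In its chart, the remaining disks lie in a bounded set.*

(d) *If $\Lambda$ is countable, then the closed faces form a locally finite cell decomposition of $\Sigma\setminus\Lambda$, and $G$ is 3-connected.*

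*Proof.* (a) A limit point $q$ belongs to $\bar Q$, so it lies in no open disk. If $q\in\partial D_v$, then $q$ is an ideal vertex of $F_v$ by convexity. Move $q$ to $\infty$. The faces at $q$ confine $Q$ to a vertical prism over a bounded polygon. So small disks near $q$ contribute no faces, a contradiction.

(b) The uncovered part of $N\setminus\Lambda$ is open. Its boundary in $N$ consists of limit points and ideal vertices, and a countable set cannot separate $N$.

(c) By (a), $\Lambda$ is nowhere dense, and the disks are locally finite outside it. Only connectedness remains. Let $a$ be the point of a generic vector with nonempty shadow. In the Klein model, the rays from $a$ that meet the interior of $Q$ form a convex cone. Their points of entry into $Q$ therefore form a connected set. This set meets every face of the shadow, and every face that meets it belongs to the shadow. Finally, the faces through any one point are connected in $G$.

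(d) The first assertion follows from (b). Two closed faces meet in an edge, a vertex, or not at all, so their union does not separate $\Sigma$. Its complement stays path connected when the countably many vertices and limit points are removed. ∎

**Lemma 3.2.** *Fix a chart. Let $U\subsetneq V$, and suppose that the disks of $U\cup\partial U$ lie in a bounded set and have countably many limit points. If $u$ is subharmonic and bounded above on $U$, and $u\le m$ on $\partial U$, then $u\le m$ on $U$.*

*Proof.* Let $\mathcal E(\chi)=\sum\mu_{vw}(\chi_v-\chi_w)^2$, summed over the edges with an end in $U$. Take a limit point, say $0$, and put
$$\eta_\rho(v)=\min\{1,(2-|c_v|/\rho)_+\}.$$
Then
$$\mathcal E(\eta_\rho)\le\rho^{-2}\sum\ell_{vw}\min\{|c_v-c_w|,\rho\},$$
where the sum is over edges $vw$ with $|c_v|<2\rho$. Each term is the area of the rectangle
$$\{z+c:\ z\in C_v\cap C_w,\ c\in[c_v,c_w],\ |c-c_v|\le\rho\}.$$
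Since $r_v<|c_v|$, this rectangle lies within distance $7\rho$ of $0$.

The rectangles have disjoint interiors, by Minty's argument for monotone maps. Indeed, (1.1) gives $(z-z')\cdot(c-c')\ge0$ for pairs taken from two rectangles, so $z+c=z'+c'$ forces $z=z'$. Hence $\mathcal E(\eta_\rho)\le49\pi$.

If $\rho_1,\dots,\rho_n$ decrease fast enough, no edge contributes to two of these energies. The average of the $\eta_{\rho_i}$ then has energy at most $49\pi/n$. It equals $1$ near the limit point, and it vanishes on any prescribed finite set if $\rho_1$ is small.

Choose such a function of energy less than $2^{-i}\epsilon$ for the $i$th limit point. By compactness, the maximum of finitely many of them equals $1$ outside a finite set. Subtracting it from $1$ gives a finitely supported $\chi$, equal to $1$ on the prescribed set, with $\mathcal E(\chi)<\epsilon$.

Let $f=(u-m)_+$. Summation by parts gives
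$$\mathcal E(\chi f)=-\sum_U\chi^2f\,\Delta f+\sum\mu_{vw}f_vf_w(\chi_v-\chi_w)^2\le\epsilon\sup f^2.$$
So $f$ is constant along every edge with an end in $U$. Since it vanishes on $\partial U$, it vanishes on $U$. ∎

The next lemma says that the ratio of the radii has no net flux through a closed curve, whatever limit points the curve encloses.

**Lemma 3.3.** *Let $V=U\sqcup U'$, where $U$ and $U'$ are nonempty, connected, and joined by finitely many edges. Let $\xi$ point to a limit point of $U'$ in $P$. Let $\xi^*$ be generic for $P^*$, with nonempty shadow contained in $U'$. Put $\varphi=h^*(\xi^*)/h(\xi)$. Then $\varphi_v\le\varphi_w$ for some edge $vw$ with $v\in U$, $w\in U'$.*

*Proof.* The edges of $Q$ between $U$ and $U'$ form a finite graph with even degrees, which contains a simple closed curve $\Gamma$. Since $U$ and $U'$ are connected, they lie on opposite sides of $\Gamma$ in $\Sigma$, and $\Gamma$ contains all these edges.

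In the chart of $\xi$, the closed side containing $U$ misses $\infty$. Each of its points is the lowest point of $\bar Q$ on a vertical line, so this side projects homeomorphically onto a plane polygon. Let $\alpha_{v,t}$ be the exterior angle of $C_v$ at the vertex $t$. Adding the exterior angles of the polygon gives
$$\sum_{t\in\Gamma}\Big(\pi-\sum_{v\in U,\ t\in\bar F_v}(\pi-\alpha_{v,t})\Big)=2\pi. \tag{3.1}$$
The same holds for $P^*$ in the chart of $\xi^*$.

Put $h^s=(1-s)h+sh^*$. For $v\in U$ and a neighbor $w$, put
$$H_{vw}(s)=\frac{h_w^s/h_v^s+\cos\Theta_{vw}}{\sin\Theta_{vw}}.$$
By (2.4), for fixed $v$ this vector traverses the segment between the vectors of $F_v$ and $F_v^*$. It is therefore admissible, and it defines angles $\alpha_{v,t}(s)$.

Differentiate the left side of (3.1) by (2.3). An edge $vw$ ending at $t$ contributes $-\kappa_{vw,t}\,\frac{d}{ds}\arctan H_{vw}$ on behalf of $v$, where $\kappa_{vw,t}$ is the number $\kappa_j^\pm$ of $v$ at that end. We claim that the two contributions cancel when $v,w\in U$.

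First, with $x=h^s_w/h^s_v$ and $\Theta=\Theta_{vw}$,
$$\operatorname{arccot}H_{vw}+\operatorname{arccot}H_{wv}=\arg(x+e^{i\Theta})+\arg(x^{-1}+e^{i\Theta})=\Theta.$$
Second, $\kappa_{vw,t}=\kappa_{wv,t}$. If $t$ is ideal, both equal $1$. If $t$ is finite, an isometry $g$ carries all planes at $t$ to their counterparts, because the dihedral and face angles agree. Add a multiple of $t\in\mathbb R^{3,1}$ to $(1-s)\xi+sg^{-1}\xi^*$ so as to obtain a null vector $\eta$. Then $h^s=h(\eta)$ on all faces at $t$. In a chart of $\eta$, both numbers are the signed distance from the midpoint of the common chord of $D_v$ and $D_w$ to the projection of $t$, divided by the half-length of the chord.

Only the edges of $\Gamma$ remain, and the derivative is
$$-\sum_{v\in U,\ w\in U'}(\kappa_{vw,t}+\kappa_{vw,t'})\,\frac{d}{ds}\arctan H_{vw},$$
where $t,t'$ are the ends of the edge $vw$. The factors in parentheses are positive by admissibility, and $dH_{vw}/ds$ has the sign of $\varphi_w-\varphi_v$. If all these differences were negative, (3.1) could not hold at both $s=0$ and $s=1$. ∎

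## 4. Osculating isometries

From now on $\Lambda$ is countable.

A *triple* $\tau$ is a set of three faces at a common vertex $t$ of $Q$. There is an isometry $g_\tau$ with $g_\tau X_v=X_v^*$ for $v\in\tau$. For finite $t$ this was noted above. For ideal $t$, put $t=t^*=\infty$. After a euclidean motion, the horizontal sections of $Q$ and $Q^*$ near $\infty$ are convex polygons with the same outward normals. Let $e_1,e_2,e_3$ be the normals of the three sides in question, and $d_i,d_i^*$ their support numbers. Write the linear relation among the normals as $\sum a_ie_i=0$, numbered so that $a_1,a_2\ge0$. Evaluating $\sum a_i(d_i-e_i\cdot z)$ at an interior point $z$ of the third side shows that $\sum a_id_i>0$. Likewise $\sum a_id_i^*>0$. So a dilation and a translation match the three half-planes.

Take a Jordan curve in $\Sigma\setminus\Lambda$ that avoids the vertices. Let $R$ be the finite connected set of faces meeting it, and let $W$ be the set of the other faces on one side. We call $(W,R)$ a *region*. Then $\partial W\subset R$, and $V\setminus W$ is connected. We also count $(V,\emptyset)$ as a region. Every limit point has arbitrarily small regions around it. The curve has a counterpart in $\Sigma^*$ which separates the same faces, so $W$ and $V\setminus W$ have no common limit point in either pattern.

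**Lemma 4.1.** *Let $(W,R)$ be a region, let $\tau\subset W$ be a triple, and let $\xi$ point to a limit point of $P$. Suppose that $\varphi_0=h^*(g_\tau\xi)/h(\xi)$ is not identically $1$, and that $\varphi_0>1$ on $R$. Then there are a generic $\xi^*$ and numbers $0<\lambda_0<\lambda_1<\lambda_2$ such that $\varphi=h^*(\xi^*)/h(\xi)$ exceeds $\lambda_2$ on $R$, and one of the following holds.*

(A) *Some component of $\{\varphi<\lambda_0\}$ lies in $W$ and misses the shadow of $\xi^*$.*

(B) *The shadow is nonempty and lies in a finite connected set $S\subset W$ on which $\varphi<\lambda_1$. Two different components of $G-S$ contain faces of $W\cup R$ at which $\varphi>\lambda_2$.*

*The same is true with $P$ and $P^*$ exchanged.*

*Proof.* We have $h(\xi)>0$ everywhere by Lemma 3.1(a), and $\varphi_0=1$ on $\tau$. Choose a face at which $\varphi_0\neq1$. Since $G$ is 3-connected, Menger's theorem joins the three faces of $\tau$ to it by paths that meet only at their end. Stop each path just before $\varphi_0$ first differs from $1$. This gives disjoint paths $Z_1,Z_2,Z_3\subset W$ on which $\varphi_0=1$. By Lemma 2.2(a), the last face of $Z_i$ has neighbors $x_i\in W$ and $y_i\in W\cup R$ with $\varphi_0(x_i)<1<\varphi_0(y_i)$.

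Choose $\lambda_0<1<\lambda_1<\lambda_2$ close to $1$, and then a generic $\xi^*$ close to $g_\tau\xi$. We can arrange that $\varphi<\lambda_0$ at the $x_i$, that $\lambda_0<\varphi<\lambda_1$ on the $Z_i$, and that $\varphi>\lambda_2$ at the $y_i$ and on $R$.

The components of $\{\varphi<\lambda_0\}$ through the $x_i$ miss $R$, so they lie in $W$. Suppose that (A) fails. Then each of them meets the shadow, which is connected and on which $\varphi<0$. So the shadow and all the $x_i$ lie in a finite connected set $S_0\subset W\cap\{\varphi<\lambda_0\}$. Put $S=S_0\cup Z_1\cup Z_2\cup Z_3$.

If the $y_i$ lay in one component $K$ of $G-S$, then each of $Z_1,Z_2,Z_3$ would be adjacent to each of $S_0$, $K$ and the vertex $t$ of $\tau$. This would give a $K_{3,3}$ minor in a graph drawn on the sphere $\Sigma$. Hence (B) holds. The argument used only properties which the two patterns share. ∎

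Call $q\in\Lambda$ *regular* if $X_v^*/h_v(\xi)$ converges to a nonzero vector as $v\to q$, where $\xi$ is a null vector not pointing to $q$. The choice of $\xi$ does not matter. The limit is a null vector, and the disks $D_v^*$ shrink to its point $q^*$. If $\xi^*$ is a null vector not pointing to $q^*$, then $h^*(\xi^*)/h(\xi)$ has a positive limit at $q$.

In the next two lemmas, $p$ is a limit point of $W$, and **all other limit points of $W$ are regular**. Let $E^*$ be the set of cluster points of the disks $D_v^*$ as $v\to p$.

**Lemma 4.2.** *Alternative* (A) *does not occur if $\xi$ points to $p$.*

*Proof.* Let $U$ be a component as in (A). Then $\varphi>0$ on $U$, and $\varphi\ge\lambda_0$ on $\partial U$. For $P^*$ use a chart of $\xi^*$; there $r^*$ and $|\omega^*|$ are bounded on $U\cup\partial U$. For $P$ use a chart of $\xi$ in which $0\notin\Lambda$, so that $\omega$ is bounded below. Put
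$$\psi_v=r_v^*h_v(\xi^\varepsilon)=\frac{1-\varepsilon^2\omega_v}{\varphi_v},\qquad u=\psi+2\lambda_0\varepsilon^2\omega^*.$$
Fix $v_0\in U$ and $m$ with $1/\lambda_0<m<1/\varphi_{v_0}$, and let $U_\varepsilon=\{v\in U:u_v>m\}$.

For small $\varepsilon$ we have $v_0\in U_\varepsilon$, and $u\le m$ on $\partial U$, hence on $\partial U_\varepsilon$. Moreover $\psi>1/\lambda_0$ on $U_\varepsilon$. Since $r^*$ is bounded, this gives $h_v(\xi^\varepsilon)>2\varepsilon$ there. No disk contains $\{|z|<1/\varepsilon\}$ once some disk lies in it, so the disks of $U_\varepsilon$ lie in $\{|z|<1/\varepsilon\}$.

By Lemma 2.3 with the patterns exchanged, and by (2.5), $u$ is subharmonic on $U_\varepsilon$ in the network of $P^*$. The limit points of $U_\varepsilon$ differ from $p=\infty$, so they are regular. Hence $u$ is bounded above on $U_\varepsilon$, and the disks $D_v^*$ of $U_\varepsilon$ have countably many limit points. Lemma 3.2 gives $u_{v_0}\le m$, a contradiction. ∎

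**Lemma 4.3.** *Alternative* (B) *does not occur if $\xi$ points to $p$. With the patterns exchanged, it does not occur if $\xi$ points to a point of $E^*$.*

*Proof.* The argument is the same in both cases. The function $\varphi$ has a limit at each limit point of $W$ other than $p$. Choose $\lambda\in(\lambda_1,\lambda_2)$ different from these countably many values.

All faces near $p$ lie in one component of $G-S$. By (B), another component $K$ contains a face $y$ of the set
$$N=\{v\in W:\varphi_v>\lambda\}\cup(V\setminus W).$$
Let $N_0$ be the component of $N$ containing $y$. It misses $S$, so $N_0\subset K$. Let $U'$ be the component of $G-N_0$ containing $S$, and let $U=V\setminus U'$. Then $U$ is connected and $U\subset K$. So $U'$ contains the shadow and all faces near $p$.

Let $vw$ be an edge with $v\in U$ and $w\in U'$. Then $v\in N_0$ and $w\notin N$. Hence $w\in W$, $v\in W\cup R$, and $\varphi_v>\lambda\ge\varphi_w$. There are only finitely many such edges, since otherwise they would accumulate at a limit point of $W$, other than $p$, where $\varphi\to\lambda$. This contradicts Lemma 3.3. ∎

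**Corollary 4.4.** *If all points of $\Lambda$ with at most one exception are regular, then $P^*$ is congruent to $P$. In particular, this holds if $\Lambda$ is a single point.*

*Proof.* Let $p$ be the exceptional point, or any limit point if there is none. Take the region $(V,\emptyset)$ and any triple $\tau$. By Lemmas 4.1–4.3, $h^*(g_\tau\xi_p)=h(\xi_p)$ on all of $V$. Now apply Lemma 2.2(b). ∎

## 5. Regularity of the limit points

We first convert bounds on the isometries $g_\tau$ into bounds on the disks.

**Lemma 5.1.** *Let $p\ne b$ be limit points of $P$, and suppose that a neighborhood of $p$ contains only countably many limit points.*

(a) *If the vectors $g_\tau\xi_p$ are bounded for the triples $\tau$ near $p$, then $h^*(\xi^*)/h(\xi_b)$ is bounded above near $p$, for every null vector $\xi^*$.*

(b) *If the isometries $g_\tau$ are bounded near $p$, then $p$ is regular.*

*Part* (a) *also holds with the patterns exchanged.*

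*Proof.* We use only the stated hypothesis on the limit set, which gives the last assertion. Take a chart with $p=0$ and $b=\infty$, and consider the convex function
$$\Psi(z)=\max\Big\{|z|^2,\ \sup_v\,(2z\cdot c_v-\omega_v)\Big\}.$$
Here $\Psi(z)-|z|^2$ is the squared height of the lowest point of $\bar Q$ over $z$.

Let $z_t$ be the projection of a vertex $t$, and let $\Pi_t$ be the convex hull of the centers of the disks at $t$. These polygons are the subdifferentials of $\Psi/2$ at the points $z_t$. They meet face to face, forming the weighted Delaunay complex [1]. The disks at $t$ all contain $z_t$, so they cover $\Pi_t$. Hence the complex is locally finite off $\Lambda$, and its cells near $0$ involve only faces near $p$.

The complex covers a neighborhood of $0$, apart from $\Lambda$. To see this, let $c$ be near $0$ and let $z$ minimize $\Psi(z)-2c\cdot z$. Then $|z-c|^2\le\Psi(c)-|c|^2$, so $z$ is near $0$. If $z\notin\Lambda$, then by Lemma 3.1(b), $c$ is a convex combination of the $c_v$ with $z\in C_v$. If $z\in\Lambda$, then $r_v^2-|z'-c_v|^2\le2r_v|z'-z|$ for all $z'$ and $v$, and the disks near $z$ are small. So $\Psi$ has gradient $2z$ at $z$, and $c=z$.

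Triangulate each $\Pi_t$ by diagonals. Extend $Y(c_v)=r_vX_v^*$ affinely over the triangles. On a triangle $\tau\subset\Pi_t$ we have $\omega_v=2z_t\cdot c_v-\Psi(z_t)$ at the corners, and therefore
$$Y(c)=g_\tau\big(c,\ 1,\ 2z_t\cdot c-\Psi(z_t)\big). \tag{5.1}$$

(a) Put $u=-\langle Y,\xi^*\rangle$, so that $u(c_v)=h_v^*(\xi^*)/h_v(\xi_\infty)$. By (5.1), on each triangle near $0$,
$$u-c\cdot\nabla u=-\tfrac12\langle g_\tau\xi_0,\xi^*\rangle+\tfrac12\Psi(z_t)\langle g_\tau\xi_\infty,\xi^*\rangle\le M$$
for a constant $M$. Indeed, the first term is bounded, and the second is nonpositive. So $(u-M)/|c|$ is nondecreasing along every ray from $0$ that misses the other limit points. Choose a small circle about $0$ that misses $\Lambda$. Inside it, $u$ is at most the larger of $M$ and its maximum on the circle. This holds on a dense set of rays, and hence everywhere off $\Lambda$.

(b) By (5.1), $Y$ has bounded gradient near $0$, and $|Y|$ is bounded away from zero there. Any two points off the countable set $\Lambda$ can be joined by a nearly straight path that avoids it. So $Y$ is Lipschitz, and it has a nonzero limit at $0$. ∎

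**Lemma 5.2.** *If $\Lambda$ has more than one point, then all its points are regular.*

*Proof.* Suppose not. Every nonempty subset of a countable compact set has an isolated point, so some $p$ is isolated among the irregular points. Fix $b\in\Lambda\setminus\{p\}$.

Choose two small regions $(W_i,R_i)$, $i=1,2$, around $p$. We require that $b$ is not a limit point of $W_i$, and that all limit points of $W_i$ other than $p$ are regular. By taking the second region much smaller than the first, we also arrange that, in each pattern, the disks of $R_1$ are disjoint from those of $R_2$.

Every point of the sphere then lies outside all disks $D_v^*$ of at least one $R_i$. By compactness there is a constant $C$ such that, for all null vectors $\eta$,
$$|\eta|\le C\max_{i=1,2}\ \min_{v\in R_i}h_v^*(\eta),$$
where $|\cdot|$ is a euclidean norm.

Suppose that, for a given $\xi$, neither alternative of Lemma 4.1 can occur in either region. Then for every triple $\tau\subset W_1\cap W_2$, each $R_i$ contains a face with $h_v^*(g_\tau\xi)\le h_v(\xi)$. So **the vectors $g_\tau\xi$ are bounded near $p$**. With the patterns exchanged, the same reasoning bounds $g_\tau^{-1}\xi$. We use this three times.

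*Step 1.* By Lemmas 4.2 and 4.3, $g_\tau\xi_p$ is bounded near $p$. By Lemma 5.1(a), $h^*(\xi^*)/h(\zeta)$ is then bounded above near $p$, for all null vectors $\xi^*$ and all $\zeta$ not pointing to $p$.

It follows that alternative (A) never occurs with the patterns exchanged. For suppose that $U\subset W_i$ is a component of $\{h(\zeta)/h^*(\xi^*)<\lambda_0\}$ missing the shadow of the generic vector $\zeta$. In a chart of $\zeta$, the function $u=h^*(\xi^*)/h(\zeta)$ is subharmonic on $U$ by Lemma 2.3. It is bounded above near $p$ and near the regular points, hence on $U$. It exceeds $1/\lambda_0$ on $U$ and is at most $1/\lambda_0$ on $\partial U$. This contradicts Lemma 3.2.

*Step 2.* By Step 1 and Lemma 4.3, $g_\tau^{-1}\xi_e$ is bounded near $p$ for every $e\in E^*$.

It now suffices to find two distinct points $e,e'$ for which $g_\tau^{-1}\xi_e$ and $g_\tau^{-1}\xi_{e'}$ are bounded. The sum $\xi_e+\xi_{e'}$ is timelike, so the $g_\tau$ are then bounded, and $p$ is regular by Lemma 5.1(b). We may therefore assume that $E^*$ is a single point $p^*$.

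*Step 3.* Let $b^*$ be a cluster point of the disks $D_v^*$ as $v\to b$. It is not a limit point of $W_i$ in $P^*$. For every region $(W,R)$ around $p$, some neighborhood of $p^*$ meets only disks of $W$. So the faces near $p^*$ are the faces near $p$, and a neighborhood of $p^*$ contains only countably many limit points of $P^*$.

By Step 2 and Lemma 5.1(a) with the patterns exchanged, $\varphi=h(\zeta)/h^*(\xi_{b^*})$ is bounded above near $p$ for every null vector $\zeta$. By regularity of the other limit points, it is bounded above on $W_i$.

Suppose that alternative (B) occurs for $\xi_{b^*}$, with the patterns exchanged. One of its two components, say $U$, misses the connected set $V\setminus W_i$. In a chart of $\xi_{b^*}$, the function $\varphi$ is positive and subharmonic on $U$, and less than $\lambda_1$ on $\partial U\subset S$. But it exceeds $\lambda_2$ somewhere in $U$. This contradicts Lemma 3.2 for $P^*$.

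Alternative (A) was excluded in Step 1. Hence $g_\tau^{-1}\xi_{b^*}$ is bounded near $p$. Taking $e=p^*$ and $e'=b^*$ in Step 2 shows that $p$ is regular, a contradiction. ∎

*Proof of Theorems 1.1 and 1.2.* If $\Lambda$ is a single point, Corollary 4.4 applies directly. Otherwise it applies by Lemma 5.2. This proves Theorem 1.2. Theorem 1.1 follows by applying it to $\hat P$ and $\hat P^*$. ∎
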